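# When should one call a game with many outcomes?

Claude

*Autonomous unpublished manuscript*

### A Wald–Wolfowitz theorem for several hypotheses

**Abstract.** For two outcomes, the Wald–Wolfowitz theorem says that stopping when the win probability leaves an interval is the fastest rule for its error probabilities, under both outcomes at once. We determine what becomes of this theorem for $K$ outcomes observed through affinely independent drifts of a Brownian motion. A test minimizes a weighted sum of expected durations, among tests with no larger error probabilities, if and only if it stops on smooth convex sets of beliefs whose boundary solves an explicit nonlocal curvature equation. The equation contains no losses or Lagrange multipliers. For $K=2$ it is vacuous, and the classical theorem follows.

For $K\ge3$ the optimal boundaries are analytic and positively curved. As a consequence, the matrix SPRT and the posterior threshold test can be strictly improved in every error probability and every expected duration simultaneously. We also prove a rigidity theorem: a test is optimal for at most one positive weighting of the outcomes. In particular, no test is fastest under all outcomes. If only the total error under each outcome is constrained, this last conclusion holds for arbitrary distinct drifts.

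## 1. Introduction

An observer of an election, a tournament or a noisy signal has to decide when to name the winner. Waiting makes the call more reliable but costs time. Campbell and Engelund [6] study this decision for binary games, taking the conditional win probability, or *win-martingale*, as the state. They show for a large class of such martingales that one should wait until the belief leaves an interval. Here we ask what replaces the interval when there are more than two outcomes.

In the classical binary experiment, intervals are optimal in a very strong sense. Wald and Wolfowitz [21] proved that every sequential probability ratio test (SPRT) minimizes the expected duration under both hypotheses, among all tests with no larger error probabilities. The Brownian version is in [9]. Optimality can therefore be read from the shape of a rule, without knowing a loss function for which it is Bayes.

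Tests of three or more hypotheses go back to Sobel and Wald [20] and Armitage [1]. Arrow, Blackwell and Girshick [2] showed that Bayes acceptance regions are convex. Much of the later theory is asymptotic. Lorden [16] proved that the matrix SPRT minimizes all expected durations to within $o(1)$ as the errors vanish, and Baum and Veeravalli [4] studied thresholds on the posterior probabilities.

Exact descriptions of Bayes rules for given losses are available in particular models [7, 10, 11, 22]. The closest to our setting is the work of Ernst, Peskir and Zhou [11], who solve the symmetric problem with three hypotheses through nonlinear Fredholm equations. Novikov [17] constructs constrained optima in discrete time by Lagrange multipliers. In [18] he notes that no direct generalization of the Wald–Wolfowitz theorem is known, and conjectures that no test of three or more hypotheses is fastest under all of them. The matrix SPRT is regarded as not exactly optimal [3], but we know of no proof that it can be improved in all respects at once.

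We answer these questions for Brownian observations with affinely independent drifts.

1. We give a necessary and sufficient condition for optimality that involves only the stopping boundary and the weights on the expected durations (Theorem 4.1).
2. We prove that for $K\ge3$ the boundary determines the weights (Theorem 4.2). This establishes a strong form of Novikov's conjecture in the Brownian model.
3. We show that tests with polyhedral acceptance regions, including those of [1, 4, 16], are strictly dominated (Theorem 4.3).

We also treat affinely dependent drifts, such as several drifts on a line. There the conjecture holds for total errors (Theorem 4.4), but it can fail when each type of error is constrained separately (Example 7.2).

The reduction to a Bayes problem is the idea of [21]. Smoothness of the boundary follows from convexity and the theorems of Caffarelli [5] and Kinderlehrer and Nirenberg [14]. Maximum principles for second derivatives are a familiar tool in obstacle problems; see [5, 12]. The new steps are the reconstruction of the losses from the boundary, and a second-order analysis of the boundary near an edge of the belief simplex.

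Section 2 describes the games, and Section 3 sets up the problem. The results are stated in Section 4 and proved in Sections 5–7. Section 8 records the limits of the analysis.

## 2. A class of motivating games

Let $\theta$ be uniform on $\{1,\dots,K\}$, and let $\mu_1,\dots,\mu_K$ be distinct vectors. On a horizon $S\le\infty$ the observer sees
$$dZ_u=\varrho(u)\mu_\theta\,du+dW_u,$$
where $W$ is a standard Brownian motion and $\varrho$ is positive and continuous. The win probabilities satisfy
$$d\Pi^k_u=\varrho(u)\,\Pi^k_u\Big(\mu_k-\sum_m\Pi^m_u\mu_m\Big)\cdot d\widehat W_u$$
for an innovation Brownian motion $\widehat W$.

Suppose that the clock $t=\int_0^u\varrho^2$ diverges as $u\uparrow S$, so that the outcome is revealed at $S$. For $K=2$, $|\mu_1-\mu_2|=1$ and $\varrho(u)=(S-u)^{-1/2}$, this is the sequential-inference martingale of [6]. As in that paper, we pass to the clock $t$. The statistic $\int\varrho\,dZ$ then becomes a Brownian motion $Y$ with drift $\mu_\theta$.

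All durations below are measured on this clock. The uniform prior is only a normalization, since our criterion is defined outcome by outcome.

## 3. Setup and Preliminary Analysis

### 3.1. Problem formulation

Under $\mathbb P_k$, let $Y$ be a Brownian motion with drift $\mu_k$ and $Y_0=0$. Put $\mathbb P=K^{-1}\sum_k\mathbb P_k$. The filtration is generated by $Y$ and an independent uniform variable, with the usual augmentation. The posterior $\Pi$ takes values in the closed simplex $\mathcal S$ with vertices $e_1,\dots,e_K$.

A *test* $T=(\tau,\delta)$ consists of a stopping time with $\mathbb E_k\tau<\infty$ for all $k$, and an $\mathcal F_\tau$-measurable decision $\delta\in\{1,\dots,K\}$. It is *nontrivial* if $\mathbb P(\tau>0)>0$. Its *errors* are
$$\alpha_{kj}(T)=\mathbb P_k(\delta=j),\qquad j\ne k.$$
The measures $\mathbb P_k$ are equivalent on $\mathcal F_\tau$. Hence the set $J(T)$ of decisions made with positive probability does not depend on $k$.

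Let $c\in[0,\infty)^K\setminus\{0\}$. We call $T$ **$c$-optimal** if
$$\sum_kc_k\mathbb E_k\tau\le\sum_kc_k\mathbb E_k\tau'$$
for every test $T'=(\tau',\delta')$ with $\alpha_{kj}(T')\le\alpha_{kj}(T)$ for all $j\ne k$. A minimizer under upper bounds on any nonnegative combinations of the errors is $c$-optimal.

### 3.2. Assumptions and coordinates

The following is in force except in Theorem 4.4 and Section 7.2.

**Assumption A.** The drifts $\mu_1,\dots,\mu_K$ are affinely independent.

Components of $Y$ orthogonal to the affine hull of the drifts serve only as randomization. We discard them and subtract the circumcenter from every drift. Thus $Y$ takes values in $\mathbb R^d$ with $d=K-1$, and $|\mu_k|=\kappa$ for all $k$. Define
$$\phi_k(y)=e^{\mu_k\cdot y},\qquad s=\sum_k\phi_k,\qquad \pi=\phi/s,\qquad f=c\cdot\phi,\qquad \mathcal L=\tfrac12(\Delta-\kappa^2).$$
Then $\Pi_t=\pi(Y_t)$ and $\mathcal L\phi_k=0$. Under $\mathbb P$, the process $Y$ is a diffusion with bounded drift and generator $h\mapsto s^{-1}\mathcal L(sh)$. We write $\mathbb P^y$ for the law of this diffusion started at $y$.

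Let $\beta_m+\xi_m\cdot\zeta$ be the barycentric coordinates of $\zeta$ with respect to the drifts. Then
$$\beta_m+\xi_m\cdot\mu_k=\mathbf 1_{\{m=k\}},\qquad\sum_m\xi_m=0,\qquad\sum_m\mu_m\otimes\xi_m=I.\tag{3.1}$$
The map $\pi$ is an analytic diffeomorphism onto the open simplex, with inverse $\sum_k\xi_k\log\pi_k$. Translation by $t\xi_m$ multiplies $\phi_m$ by $e^t$ relative to the other coordinates. We use one symbol for a subset of $\mathcal S$, the cone over it, and its preimage in $\mathbb R^d$. Convexity always refers to the simplex or the cone.

Every function $v$ on $\mathbb R^d$ can be written as $V\circ\phi$, with $V$ positively homogeneous of degree one on $(0,\infty)^K$. Put
$$r_m=(\partial_mV)\circ\phi,\qquad M[v]=\sum_{k,m}\phi_k\phi_m\,(\partial_{km}V)(\phi)\,\mu_k\otimes\mu_m.$$
The chain rule, Euler's relation and (3.1) give
$$\phi_mr_m=\beta_mv+\xi_m\cdot\nabla v,\qquad M[v]=\nabla^2v-\sum_m\phi_mr_m\,\mu_m\otimes\mu_m,\tag{3.2}$$
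$$\operatorname{tr}M[v]=2\mathcal Lv,\qquad M[v]\,\xi_m=\phi_m\nabla r_m.\tag{3.3}$$
So $M$ is a differential operator with constant coefficients which annihilates each $\phi_k$. Moreover, $V$ is concave if and only if $M[v]\le0$.

### 3.3. The associated Bayes problem

For a finite set $J$ and vectors $\ell_j=(\ell_{kj})_{k\le K}$, $j\in J$, the *risk* of a test with $\delta\in J$ is
$$\mathcal R(T)=\sum_k\big(c_k\mathbb E_k\tau+\mathbb E_k\ell_{k\delta}\big).$$

**Lemma 3.1.** *Let $T$ be $c$-optimal and put $J=J(T)$. Then $T$ minimizes $\mathcal R$ among tests with $\delta\in J$, for some $\ell$ satisfying $\min_j\ell_{kj}=0$ for all $k$ and $\ell_{jj}=0$ for all $j\in J$.*

*Proof.* The matrices $(\mathbb P_k(\delta=j))_{k\le K,\,j\in J}$ of such tests form a convex subset of the polytope of stochastic matrices. This subset is dense, because $\theta$ can be identified with arbitrary accuracy. It therefore contains the relative interior.

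For a stochastic matrix $B$, let $\Phi(B)$ be the infimum of $\sum_kc_k\mathbb E_k\tau$ over these tests, subject to $\alpha_{kj}\le B_{kj}$ for $j\ne k$. The function $\Phi$ is convex, and finite on the relative interior. The matrix of $T$ lies in the relative interior, so $\Phi$ has a subgradient $-\ell$ there. The subgradient inequality says that $T$ minimizes $\mathcal R$.

For $k\in J$, moving mass from the entry $(k,k)$ to $(k,j)$ cannot increase $\Phi$. Hence $\ell_{kj}\ge\ell_{kk}$. Finally, subtract from each row its minimum. ∎

Now let $\ell$ be any matrix with zero row minima. For $\varphi\in[0,\infty)^K$ define
$$V(\varphi)=\inf_T\sum_k\varphi_k\big(c_k\mathbb E_k\tau+\mathbb E_k\ell_{k\delta}\big),\qquad g(\varphi)=\min_j\ell_j\cdot\varphi.$$
Then $V$ is concave and $0\le V\le g$. It is upper semicontinuous as an infimum of linear functions, and lower semicontinuous by [19, Theorem 10.2]. The *regions*
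$$D_j=\{\varphi:V(\varphi)=\ell_j\cdot\varphi\}$$
are therefore closed and convex. Also, $e_m\in D_j$ if and only if $\ell_{mj}=0$. Put $v=V\circ\phi$ and $\mathcal C=\mathbb R^d\setminus\bigcup_jD_j$.

**Lemma 3.2.**

*(i) The function $v$ is in $C^{1,1}_{\rm loc}$, and $\mathcal Lv=-f\mathbf 1_{\mathcal C}$ almost everywhere. Moreover, $-2fI\le M[v]\le0$. Regions with different vectors $\ell_j$ are disjoint in $\mathbb R^d$.*

*(ii) Every test with $\delta\in J$ satisfies*
$$\mathcal R(T)-v(0)=K\,\mathbb E\Big[\ell_\delta\cdot\Pi_\tau-V(\Pi_\tau)+\int_0^\tau c\cdot\Pi_t\,\mathbf 1_{\{Y_t\notin\mathcal C\}}\,dt\Big].\tag{3.4}$$

*(iii) Suppose that $g(\phi)=\ell_j\cdot\phi$ on a closed ball $B$ with center $y$ and radius $r$. If $\sup_B\ell_j\cdot\phi<(r^2/d)\inf_Bf$, then $y\in D_j$. If instead $c_m>0$ and $\ell_{mj}=0$, then $y+t\xi_m$ is interior to $D_j$ for all large $t$.*

*Proof.* (i) The continuous function $v/s$ is the value of stopping $Y$ under $\mathbb P^y$, with running cost $f/s$ and terminal cost $g\circ\pi$. Dynamic programming [15, Chapter 3] gives $\mathcal Lv\ge-f$ in distributions, with equality in $\mathcal C$. Concavity gives $\mathcal Lv\le0$. Hence $v\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\mathcal Lv=0$ almost everywhere on each region.

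The bound on $M[v]$ follows from its sign and its trace, and it gives $v\in C^{1,1}_{\rm loc}$. On $D_j$ the nonnegative function $\ell_j\cdot\varphi-V$ vanishes. Thus $\nabla V=\ell_j$ at every point of $D_j$ in the open cone, which proves disjointness.

(ii) Apply the Itô–Krylov formula to the bounded function $v/s$.

(iii) Put $u=\ell_j\cdot\phi-v$. Then $0\le u\le\ell_j\cdot\phi$, and $\Delta u\ge2f$ on $B\cap\{u>0\}$. The function $u-d^{-1}(\inf_Bf)|\cdot-y|^2$ is subharmonic on that set and nonpositive on its boundary. So $u(y)=0$.

For the last claim, increasing $\phi_m$ leaves $\ell_j\cdot\phi$ unchanged and decreases no other loss, while $f\ge c_m\phi_m$. The first claim therefore applies near $y+t\xi_m$ for large $t$. ∎

On a face of the simplex, $V$ is the value of the same problem for the corresponding subfamily of drifts. Indeed, both infima may be taken over bounded stopping times, and the extra components of $Y$ act as randomization. Lemma 3.2 thus applies to every face with at least two vertices, in the coordinates of that face.

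## 4. Main Results

Call a test **regular** if there are closed convex sets $D_j\subset\mathcal S$, $j\in J(T)$, with the following properties.

- Each $D_j$ contains $e_j$, has nonempty interior, and has $C^\infty$ boundary in $\mathbb R^d$.
- In $\mathbb R^d$, any two of the sets are equal or disjoint. The complement $G$ of their union is connected and contains $0$.
- Almost surely, $\tau$ is the exit time $\tau_G$ of $Y$ from $G$, and $\Pi_\tau\in D_\delta$.

Let $\Gamma=\partial G$, and let $n$ be the unit normal pointing into $G$. For continuous $h$ on $\Gamma$ with $h/s$ bounded, put
$$H[h](y)=s(y)\,\mathbb E^y\big[(h/s)(Y_{\tau_G})\big].$$
The exit time is finite from $0$, and hence from every $y\in G$ by the strong maximum principle. Thus $H[h]$ is the unique solution of $\mathcal Lw=0$ in $G$ that has boundary values $h$ and is bounded by a multiple of $s$. It is smooth up to $\Gamma$ when $h$ is smooth. Define the matrices
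$$F=H[f\,n\otimes n],\qquad Q(n)=\sum_k(\xi_k\cdot n)\,\mu_k\otimes\mu_k.$$

For a vector $p$ tangent to $\Gamma$ at $y$, the curve $y+\sum_k\xi_k\log(1+t\,\mu_k\cdot p)$ traces a straight line in the simplex and has initial velocity $p$. Along this curve, the second derivative at $t=0$ of the signed distance to $\Gamma$ is
$$\mathrm{II}_y(p)=p\cdot\partial_pn-p\cdot Q(n)p.$$
Up to a positive factor, $\mathrm{II}_y$ is the second fundamental form of $\Gamma$ in the simplex.

**Theorem 4.1 (Characterization of optimal tests).** *Let $c\in(0,\infty)^K$. A nontrivial test is $c$-optimal if and only if it is regular and*
$$(\partial_nF)\,p=\partial_p(fn)-f\,Q(n)\,p\qquad\text{for every tangent vector }p\text{ of }\Gamma.\tag{4.1}$$
*In that case $\Gamma$ is real analytic, and every nonzero tangent vector $p$ at $y\in\Gamma$ satisfies*
$$f(y)\,\mathrm{II}_y(p)=\partial_nH\big[f\,(p\cdot n)^2\big](y)>0.\tag{4.2}$$

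In (4.2) the vector $p$ is held fixed while $n$ varies along $\Gamma$. The curvature at $y$ is thus a cost-weighted integral of the squared tilt of the normal, over the points where an excursion from $y$ can end.

For $K=2$ the regular tests are exactly the SPRTs, and $\Gamma$ has no nonzero tangent vectors. Every SPRT is then $c$-optimal for every $c$, which is the Wald–Wolfowitz theorem. With more outcomes, the opposite holds.

**Theorem 4.2 (Rigidity).** *Let $K\ge3$.*

*(i) If a nontrivial test is both $c$-optimal and $c'$-optimal, with $c,c'\in(0,\infty)^K$, then $c$ and $c'$ are proportional. In particular, no nontrivial test minimizes every $\mathbb E_k\tau$ among tests with no larger errors.*

*(ii) Fix positive error bounds $\alpha_{kj}$ that cannot be met with $\tau\equiv0$. For each $c\in(0,\infty)^K$, some test minimizes $\sum_kc_k\mathbb E_k\tau$ under these bounds, and its stopping time $\tau_c$ is unique. Nonproportional weights give different vectors $(\mathbb E_k\tau_c)_{k\le K}$.*

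Let $P_1,\dots,P_K\subset\mathcal S$ be disjoint convex polytopes, with $P_j$ a neighborhood of $e_j$. Consider the test that stops when $\Pi$ first enters some $P_j$ and then decides $j$. We call it **polyhedral** if all $K$ decisions occur.

**Theorem 4.3 (Inadmissibility).** *Let $K\ge3$ and let $T$ be polyhedral. There is a test $T'$ such that*
$$\mathbb E_k\tau'<\mathbb E_k\tau\qquad\text{and}\qquad\alpha_{kj}(T')<\alpha_{kj}(T)\qquad\text{for all }k\text{ and all }j\ne k.$$

The last result does not use Assumption A.

**Theorem 4.4 (Arbitrary drifts).** *Let $K\ge3$, and let the drifts be distinct vectors in any dimension. No nontrivial test that uses all $K$ decisions minimizes every $\mathbb E_k\tau$ among tests whose total errors $\mathbb P_m(\delta\ne m)$, $m\le K$, are no larger than its own.*

## 5. The Curvature Equation

### 5.1. A reformulation

Let $G$ be a smooth domain with almost surely finite exit time, and define $F$ as above. For constant vectors $p,q$ put
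$$\Omega^m_{pq}=(\partial_q-\mu_m\cdot q)(p\cdot F\xi_m)-(\partial_p-\mu_m\cdot p)(q\cdot F\xi_m).$$
This is $\phi_m$ times a component of the curl of $F\xi_m/\phi_m$.

**Lemma 5.1.** *Equation (4.1) holds if and only if all the $\Omega^m_{pq}$ vanish on $\Gamma$.*

*Proof.* On $\Gamma$ we have $F=f\,n\otimes n$. If $p$ and $q$ are both tangent at a point, then at that point
$$\Omega^m_{pq}=f(\xi_m\cdot n)(p\cdot\partial_qn-q\cdot\partial_pn)=0.$$
If $p$ is tangent and $q=n$, then $n\cdot\partial_pn=0$ gives
$$\Omega^m_{pn}=\xi_m\cdot(\partial_nF)p-\xi_m\cdot\partial_p(fn)+f(\mu_m\cdot p)(\xi_m\cdot n).\tag{5.1}$$
By (3.1) and $p\cdot n=0$, the last term equals $f\,\xi_m\cdot Q(n)p$. The vectors $\xi_m$ span $\mathbb R^d$, so the lemma follows. ∎

### 5.2. Necessity

We use the following result of [5, 14]. Suppose that $u\ge0$ is $C^{1,1}$ and solves $\Delta u=b(y,u)\mathbf 1_{\{u>0\}}$ near a point $y_0\in\partial\{u>0\}$, where $b$ is analytic and $b(y_0,0)>0$. If $\{u=0\}$ has positive density at $y_0$, then near $y_0$ it is one side of an analytic hypersurface, and $u$ is smooth up to that hypersurface.

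The next proposition allows zero weights, which will be needed for Theorem 4.3.

**Proposition 5.2.** *Let $c\in[0,\infty)^K\setminus\{0\}$, and let $T$ be nontrivial and $c$-optimal. Take $\ell$ from Lemma 3.1, and suppose that every $D_j$ has nonempty interior.*

*Then the regions have analytic boundaries, $0\in\mathcal C$, and $\Pi_\tau\in D_\delta$. The time $\tau$ is the exit time from the component $G$ of $\mathcal C$ containing $0$. We have $M[v]=-2F$ in $G$, and (4.1) holds on $\Gamma=\partial G$.*

*Finally, either (4.2) holds throughout $\Gamma$, or there is an $m$ with $c_m=0$ and $\xi_m\cdot n\equiv0$ on $\Gamma$.*

*Proof.* Near $\partial D_j$, the function $u=\ell_j\cdot\phi-v$ solves
$$\Delta u=(2f+\kappa^2u)\mathbf 1_{\{u>0\}}.$$
A convex set with interior has positive density at each of its points. The quoted result therefore makes $\partial D_j$ analytic.

Since $\mathcal R(T)=v(0)$, identity (3.4) shows that $\Pi_\tau\in D_\delta$ and that $Y$ spends no time in the regions before $\tau$. From a point of a smooth boundary, $Y$ enters the interior of the region immediately. So $\tau$ is the first entrance time into the regions. As $T$ is nontrivial, $0\in\mathcal C$.

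On $\Gamma$ we have $u=0$ and $\nabla u=0$. The limit of $\nabla^2u$ from $G$ is thus $2f\,n\otimes n$, and (3.2) gives $M[v]=-2f\,n\otimes n$ there. Inside $G$, we have $\mathcal LM[v]=-M[f]=0$, and $M[v]/s$ is bounded. Hence $M[v]=-2F$.

By (3.3), each $F\xi_m/\phi_m$ is now a gradient. Lemma 5.1 gives (4.1). Its scalar product with $p$ is the equality in (4.2).

The function $H[f(p\cdot n)^2]$ is nonnegative and vanishes at $y$. By Hopf's lemma, its normal derivative at $y$ is positive unless $p\cdot n\equiv0$ on $\Gamma$. In that case $\Gamma$ is a union of lines parallel to $p$, so that $\partial_pn=0$ and $Fp=0$. Equation (5.1) becomes
$$(\xi_m\cdot n)\sum_kc_k\big((\mu_k-\mu_m)\cdot p\big)\phi_k=0\qquad\text{on }\Gamma.$$
Along each line, $n$ is constant and exponentials with different rates are linearly independent. So if $\xi_m\cdot n\ne0$ somewhere, then $\mu_k\cdot p=\mu_m\cdot p$ whenever $c_k>0$.

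Some index has $\xi_m\cdot n\not\equiv0$, so $\mu_k\cdot p$ takes a single value on the support of $c$. Since $p\ne0$, another index $m$ has a different value of $\mu_m\cdot p$. For this index, $c_m=0$ and $\xi_m\cdot n\equiv0$. ∎

*Proof of necessity in Theorem 4.1.* Take $\ell$ from Lemma 3.1, so that $e_j\in D_j$. By (3.4), each $D_j$ with $j\in J(T)$ contains a point $y\in\mathbb R^d$. By disjointness, every vector $\ell_i\ne\ell_j$ gives a strictly larger loss at $y$. Lemma 3.2(iii), with $m=j$, now shows that $D_j$ has interior.

Proposition 5.2 applies, and its second alternative is excluded because $c$ is positive. It remains to prove $\mathcal C=G$.

Suppose that $G'$ is another component of $\mathcal C$. Assume first that $\partial G'$ lies in a single region $D_j$. Then $(\ell_j\cdot\phi-v)/s$ is bounded, positive in $G'$, and zero on $\partial G'$. The generator applied to it equals $f/s\ge\min_kc_k$. Dynkin's formula shows first that the exit time from $G'$ is integrable, and then that the function is negative. This is impossible.

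So $G'$ touches two distinct regions $D_i$ and $D_j$. Both also touch $G$, because $T$ uses every decision in $J(T)$. Let $D^*$ be the union of the regions different from $D_i$. Define a map $\mathbb R^d\to\mathbb R/\mathbb Z$ by
$$\frac{\operatorname{dist}(\cdot,D_i)}{\operatorname{dist}(\cdot,D_i)+\operatorname{dist}(\cdot,D^*)}\quad\text{on }G,\qquad 0\quad\text{off }G.$$
It is continuous. It has degree one on a loop that passes successively through $D_i$, $G$, $D_j$ and $G'$. This contradicts the simple connectivity of $\mathbb R^d$. ∎

### 5.3. Sufficiency

*Proof of sufficiency in Theorem 4.1.* Let $T$ be regular and satisfy (4.1). We have $F\ge0$ and $\operatorname{tr}F=H[f]=f$, so $0\le F\le fI$.

*Step 1: the curls vanish.* Let $\Omega$ be one of the $\Omega^m_{pq}$. It solves $\mathcal L\Omega=0$ in $G$ and vanishes on $\Gamma$. To conclude that $\Omega=0$, it suffices to bound $\Omega/s$. No uniform regularity of $\Gamma$ at infinity has been assumed, so we use an argument of Domar's type [8].

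Interior estimates give
$$|\Omega|\le Cs\big(1+\operatorname{dist}(\cdot,\Gamma)^{-1}\big).$$
Extended by zero, $|\Omega|$ is continuous and subharmonic on $\mathbb R^d$. The local maximum principle [13, Theorem 9.20], applied after mollification, yields
$$|\Omega(y)|^{1/2}\le C\int_{B_1(y)}|\Omega|^{1/2}\le Cs(y)^{1/2}\int_{B_1(y)}\big(1+\operatorname{dist}(\cdot,\Gamma)^{-1/2}\big).\tag{5.2}$$

The map $z\mapsto\pi(z-y)$ is bi-Lipschitz on $B_2(y)$, uniformly in $y$. It sends each $D_j$ to a convex set, since a translation acts on the cone by a diagonal matrix. The $\varepsilon$-neighborhood of the boundary of a convex subset of $\mathcal S$ has volume at most $C\varepsilon$. Consequently,
$$\big|B_1(y)\cap\{\operatorname{dist}(\cdot,\Gamma)<\varepsilon\}\big|\le C\varepsilon$$
uniformly in $y$. The last integral in (5.2) is therefore bounded, and $\Omega=0$.

*Step 2: construction of the losses.* The field $-2\mathbf 1_GF\xi_m/\phi_m$ is curl-free in $G$, and its jump across $\Gamma$ is normal to $\Gamma$. It is thus curl-free in distributions on $\mathbb R^d$. Write it as $\nabla r_m$, with $r_m$ locally Lipschitz. Let $\ell_{mj}$ be the constant value of $r_m$ on $D_j$.

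Put $v=\sum_m\phi_mr_m$. Since $\sum_m\xi_m=0$, we have $\nabla v=\sum_m\phi_mr_m\mu_m$. Hence $v\in C^{1,1}_{\rm loc}$, and the $r_m$ agree with those in (3.2). Differentiating again and using (3.1) gives
$$M[v]=\sum_m\mu_m\otimes\phi_m\nabla r_m=-2\mathbf 1_GF.$$
So the homogeneous function $V$ associated with $v$ is concave, and $\mathcal Lv=-f\mathbf 1_G$.

On the interior of $D_j$ we have $V=\ell_j\cdot\varphi$. Concavity then gives $V\le\ell_j\cdot\varphi$ on the whole open cone. Letting a point of $D_j$ tend to $e_j$, we obtain
$$\ell_{jj}\le\ell_{ji}\qquad\text{for }i,j\in J(T).\tag{5.3}$$

*Step 3: verification.* We have $|\nabla r_m|\le Cs/\phi_m$. The function $s/\phi_m$ is convex in $y$ and at least one. Integrating along rays gives $|v|/s\le C(1+|y|)$.

For any test, $\sup_{t\le\tau}|Y_t|$ is integrable. Localization and dominated convergence therefore give (3.4), with $\mathcal C=G$. Its right side is always nonnegative, and it vanishes for $T$. So $T$ minimizes $\mathcal R$ among tests with decisions in $J(T)$.

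Let $T'$ have no larger errors than $T$. Then $T'$ uses only decisions in $J(T)$. For $k\in J(T)$, inequality (5.3) gives $\mathbb E_k\ell_{k\delta'}\le\mathbb E_k\ell_{k\delta}$. For $k\notin J(T)$, the errors under $\mathbb P_k$ sum to one for both tests, so they coincide. Thus $\mathcal R(T)\le\mathcal R(T')$ implies $\sum_kc_k\mathbb E_k\tau\le\sum_kc_k\mathbb E_k\tau'$. ∎

## 6. Rigidity

Let $K\ge3$. Suppose that a nontrivial test $T$ is optimal for two nonproportional vectors $c,c'\in(0,\infty)^K$. Let $(\ell,V)$ and $(\ell',V')$ be the associated losses and values.

By Theorem 4.1, $\tau$ is the exit time from a smooth connected domain in each problem. The support theorem for Brownian motion forces the two domains to coincide. The regions are the components of the complement, and $\Pi_\tau$ lies in the region of $\delta$ in both problems. Each region is also the closure of its interior. The two problems therefore have the same regions $D_j$ in the closed simplex.

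### 6.1. Reaching an edge of the simplex

**Lemma 6.1.** *Some point of an open edge of $\mathcal S$ belongs to no region.*

*Proof.* Let $\lambda=\min_kc_k'/c_k$ be attained at $m$. Put
$$U=V'-\lambda V,\qquad\tilde\ell_j=\ell_j'-\lambda\ell_j,\qquad\tilde f=(c'-\lambda c)\cdot\phi.$$
The function $\tilde f$ is positive and has no $\phi_m$ term. Proposition 5.2 gives
$$M[U\circ\phi]=-2\mathbf 1_GH[\tilde f\,n\otimes n]\le0,$$
so $U$ is concave.

We claim that only one region contains $e_m$. Let $J_m=\{j:e_m\in D_j\}$. This set is nonempty, and $\ell_{mj}=\ell'_{mj}=0$ for $j\in J_m$. Let $u_t(y)$ be the value of $U$ at the vector $\phi(y)$ with its $m$th coordinate multiplied by $e^t$. The functions $u_t$ are locally uniformly bounded, and
$$\mathcal Lu_t=-\tilde f\,\mathbf 1_{G-t\xi_m}.$$

For $j\in J_m$, let $O_j$ be the open set where $\ell_j$ is the only minimizing vector in $\min_{i\in J_m}\ell_i\cdot\phi$. It contains the part of $D_j$ in $\mathbb R^d$, and these open sets cover almost all of $\mathbb R^d$. For $y\in O_j$, Lemma 3.2(iii) gives $y+t\xi_m\in D_j$ for all large $t$.

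Hence $u_t$ converges almost everywhere to a function equal to $\tilde\ell_j\cdot\phi$ on $O_j$. The limit solves $\mathcal Lu=0$ in distributions, so it is analytic. All the vectors $\tilde\ell_j$ with $j\in J_m$ are therefore equal.

If two distinct regions contained $e_m$, concavity would make $U$ linear on their convex hull. The interior of that hull meets $G$, where $\mathcal L(U\circ\phi)=-\tilde f<0$. This contradiction proves the claim.

The unique region containing $e_m$ omits some vertex $e_k$. Suppose that the edge $[e_m,e_k]$ were covered by regions. On it, $V=g$ would be piecewise linear, and $C^1$ by Lemma 3.2. It would thus be linear, and a single region would contain both endpoints. This is impossible. ∎

### 6.2. First-order expansion at the edge

Relabel so that the edge in Lemma 6.1 is $[e_1,e_2]$. Choose any further index and call it $3$. We shall prove that
$$(c_1,c_2,c_3)\ \text{ and }\ (c_1',c_2',c_3')\ \text{ are proportional.}\tag{6.1}$$
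Since the third index is arbitrary, this will give the desired contradiction.

On this face use the coordinates $\varphi=(1,e^x,z)$, and write $v(x,z)$ for $V$. Divide the costs by $|\mu_2-\mu_1|^2$ without changing their names, and put
$$\rho=\frac{(\mu_2-\mu_1)\cdot(\mu_3-\mu_1)}{|\mu_2-\mu_1|^2},\qquad\sigma=\frac{|\mu_3-\mu_1|^2}{|\mu_2-\mu_1|^2}>\rho^2,\qquad f_0(x)=c_1+c_2e^x.$$
By Euler's relation, we may replace $\mu_k$ by $\mu_k-\mu_1$ in the definition of $M$. Lemma 3.2 then says that $\mathcal Av=-(f_0+c_3z)$ off the regions, where
$$\mathcal A=\tfrac12(\partial_{xx}-\partial_x)+\rho z\,\partial_{xz}+\tfrac12\sigma z^2\partial_{zz}.$$
This operator is elliptic for $z>0$, and it commutes with dilations of $z$.

Let $(x_0,0)$ belong to no region. For sufficiently negative $x_-$, the point $(x_-,z)$ belongs to a region for all small $z$. To see this, apply Lemma 3.2(iii) to the decision minimizing $(\ell_{1j},\ell_{2j},\ell_{3j})$ lexicographically. Its loss is $O(e^x+z)$, while the running cost is at least $c_1$. A sufficiently large $x_+$ has the same property.

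Take $z_0>0$ small. By convexity, a region that meets $[x_-,x_0]\times(0,z_0]$ then meets it at every height, and the same holds to the right of $x_0$. In the open face, the regions are equal or disjoint. So the gap around $x_0$ at height $z$ is an interval $(a(z),b(z))$ between two fixed regions $D_i$ and $D_j$. The function $e^a$ is concave and $e^b$ is convex. As $z\downarrow0$, the endpoints have limits $a_0<x_0<b_0$.

On $[x_-,x_+]$ we have $0\le v(x,z)-v(x,0)\le Cz$. The lower bound holds because $v$ is concave and nonnegative for $z\ge0$. For the upper bound, use the optimal test on the edge. It is an exit time from a bounded interval, so its mean under $\mathbb P_3$ is bounded. Concavity now gives $0\le\partial_zv\le C$.

Redefine $v$ as $\ell_i\cdot\varphi$ to the left of the gap and as $\ell_j\cdot\varphi$ to the right. The gradients match at both sides. The new function is $C^{1,1}_{\rm loc}$, is concave in $z$, has bounded $\partial_zv$, and satisfies
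$$\mathcal Av=-(f_0+c_3z)\mathbf 1_{\{a(z)<x<b(z)\}}\qquad\text{on }\mathbb R\times(0,z_0).\tag{6.2}$$

Put $v_0=v(\cdot,0+)$ and $v_1=\lim_{z\downarrow0}(v-v_0)/z$. Dilating in (6.2) gives $\mathcal Av_0=-f_0\mathbf 1_{(a_0,b_0)}$. Moreover,
$$\varepsilon^{-1}\mathcal A\big(v(x,\varepsilon z)-v_0(x)\big)\longrightarrow\mathcal A(zv_1)$$
in distributions.

The concavity of $e^a$ and convexity of $e^b$ show that $a_1=a'(0+)$ and $b_1=b'(0+)$ exist in the extended reals. Testing the last limit with nonnegative functions supported near $x=a_0$, or near $x=b_0$, shows that both are finite. With $\nu=\rho-\frac12$, the limit reads
$$\tfrac12v_1''+\nu v_1'=-c_3\mathbf 1_{(a_0,b_0)}+f_0(a_0)a_1\,\boldsymbol\delta_{a_0}-f_0(b_0)b_1\,\boldsymbol\delta_{b_0},\tag{6.3}$$
where $\boldsymbol\delta$ denotes a Dirac mass. Since $v_1$ is constant on each side of $[a_0,b_0]$, integration against $e^{2\nu x}$ gives
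$$c_3\int_{a_0}^{b_0}e^{2\nu x}\,dx=f_0(a_0)a_1e^{2\nu a_0}-f_0(b_0)b_1e^{2\nu b_0}.\tag{6.4}$$
As $c_3>0$, it follows that
$$(a_1,b_1)\ne(0,0).\tag{6.5}$$

The second problem has the same functions $a$ and $b$. Hence (6.2)–(6.4) hold for every element of the linear span $\mathcal Z$ of the two pairs $((c_1,c_2,c_3),v)$ and $((c_1',c_2',c_3'),v')$.

Assume that (6.1) fails. By (6.4), $c_1=c_2=0$ forces $c_3=0$. The values $f_0(a_0)$ and $f_0(b_0)$ can therefore be prescribed freely in $\mathcal Z$, and they determine the element.

### 6.3. Second-order expansion

For an element of $\mathcal Z$, put
$$R=v_0+zv_1-v,\qquad R_\varepsilon(x,z)=R(x,\varepsilon z).$$
The $x$-support of $R$ shrinks into $[a_0,b_0]$ as $z\downarrow0$. For each of the two original problems, concavity shows that $R\ge0$ and that $R/z$ is nondecreasing in $z$.

Call a test function $\psi$ *adapted* to an element if $f_0\psi$ vanishes at $x=a_0$ and at $x=b_0$. By (6.2) and (6.3), every adapted $\psi\in C_c^\infty(\mathbb R\times(0,\infty))$ satisfies
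$$\langle\mathcal AR_\varepsilon,\psi\rangle=\int\Big(\int_{b_0}^{b(\varepsilon z)}-\int_{a_0}^{a(\varepsilon z)}\Big)(f_0+c_3\varepsilon z)\,\psi\,dx\,dz$$
for small $\varepsilon$. Taylor's formula turns this into
$$\langle\mathcal AR_\varepsilon,\psi\rangle=\varepsilon^2\int z^2\Lambda\big(\psi(\cdot,z)\big)\,dz+o(\varepsilon^2),\tag{6.6}$$
where
$$\Lambda(\psi)=\tfrac12b_1^2(f_0\psi)'(b_0)+c_3b_1\psi(b_0)-\tfrac12a_1^2(f_0\psi)'(a_0)-c_3a_1\psi(a_0).$$
Let $N(z)$ be the sum of $\int R(x,z)\,dx$ over the two original problems.

**Lemma 6.2.** *If (6.1) fails, then $N(z)=O(z^2)$ as $z\downarrow0$.*

*Proof.* Suppose not. Choose a sequence $\varepsilon\downarrow0$ such that $N(\varepsilon)/\varepsilon^2$ tends to infinity and is the maximum of $N(z)/z^2$ on $[\varepsilon,z_0]$. Then
$$\frac{N(\varepsilon z)}{N(\varepsilon)}\le z\quad(z\le1),\qquad z\le\frac{N(\varepsilon z)}{N(\varepsilon)}\le z^2\quad(1\le z\le z_0/\varepsilon).$$
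Along a subsequence, $R_\varepsilon/N(\varepsilon)$ converges to a measure $\widehat R$ on $[a_0,b_0]\times(0,\infty)$, for every element of $\mathcal Z$. The limits are not all zero. By (6.6), $\mathcal A\widehat R$ annihilates adapted test functions.

Take an element with $f_0(a_0)=0$. Then $\mathcal A\widehat R=0$ on $\{x<b_0\}$, and $\widehat R=0$ on $\{x<a_0\}$. Solutions of this elliptic equation are analytic, so $\widehat R$ is carried by the line $x=b_0$. Testing with $(x-b_0)^2\chi(x,z)$ gives $\int\chi\,d\widehat R=0$ for every $\chi$. Thus $\widehat R=0$.

The same argument applies when $f_0(b_0)=0$. Elements of these two kinds span $\mathcal Z$, which is a contradiction. ∎

*Proof of Theorem 4.2(i).* We continue to assume that (6.1) fails. By Lemma 6.2, the averages
$$\frac1k\int_k^{2k}e^{2t}R(x,e^{-t}z)\,dt$$
converge weakly along a subsequence, for all elements of $\mathcal Z$. Averaging makes each limit homogeneous of degree two in $z$. So it has the form $h(dx)\,z^2dz$, where $h$ is a measure on $[a_0,b_0]$.

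Put $\gamma=2\nu+\frac12$. Equation (6.6) gives
$$\int\big(\tfrac12\psi''-\gamma\psi'+\sigma\psi\big)\,dh=\Lambda(\psi)\qquad\text{for adapted }\psi.$$
Inside the interval, $h$ is therefore a smooth solution of
$$\tfrac12h''+\gamma h'+\sigma h=0.\tag{6.7}$$
Integrate by parts and compare the endpoint terms. The coefficients of $\psi''$ show that $h$ has no atoms. Those of $\psi'$ give
$$h(a_0)=f_0(a_0)a_1^2,\qquad h(b_0)=f_0(b_0)b_1^2.\tag{6.8}$$
If $f_0(a_0)=0$, the value $\psi(a_0)$ is also free, and its coefficient gives
$$h'(a_0)=-f_0'(a_0)a_1^2-2c_3a_1.\tag{6.9}$$

Put $L=b_0-a_0$ and $\omega=\gamma^2-2\sigma$. The characteristic roots of (6.7) are $-\gamma\pm\sqrt\omega$. For an original problem, $h$ is nonnegative, and by (6.5) and (6.8) it is positive at an endpoint. If the roots are complex, the interval must therefore be shorter than half a period. In all cases $\omega>-\pi^2/L^2$, where $\pi$ now denotes the usual constant.

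On $(-\pi^2/L^2,\infty)$ the function
$$S(\lambda)=\frac{\sinh(L\sqrt\lambda)}{\sqrt\lambda}=L\prod_{k\ge1}\Big(1+\frac{\lambda L^2}{\pi^2k^2}\Big)$$
is positive, strictly increasing and log-concave. The inequality $\sigma>\rho^2$ is equivalent to $\omega<2\nu^2-\frac14$. Hence
$$S(\tfrac14)\,S(\omega)\le S\big(\tfrac12(\tfrac14+\omega)\big)^2<S(\nu^2)^2.\tag{6.10}$$

Now take the element of $\mathcal Z$ with $f_0(x)=e^{x-a_0}-1$, and let $c_3$ be its third cost coefficient. Directly, and from (6.4),
$$f_0(b_0)=e^{L/2}S(\tfrac14),\qquad f_0(b_0)\,b_1=-c_3e^{-\nu L}S(\nu^2).$$
Equation (6.8) then gives
$$h(b_0)=c_3^2\,e^{-\gamma L}\,\frac{S(\nu^2)^2}{S(\frac14)}.$$
On the other hand, solving (6.7) from $h(a_0)=0$ and (6.9) gives
$$h(b_0)=-(a_1^2+2c_3a_1)\,e^{-\gamma L}S(\omega).$$
Equating the two expressions, we obtain
$$(a_1+c_3)^2+\left(\frac{S(\nu^2)^2}{S(\frac14)S(\omega)}-1\right)c_3^2=0.$$
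By (6.10), this forces $a_1=c_3=0$. Then $b_1=0$ as well, contradicting (6.5).

Thus (6.1) holds for every choice of the third index, and $c$ is proportional to $c'$. A test minimizing every $\mathbb E_k\tau$ would be $c$-optimal for all $c$, so no nontrivial test does so. ∎

*Proof of Theorem 4.2(ii).* A long test of fixed duration meets the bounds. Along a minimizing sequence, consider the adapted increasing processes
$$A^j_t=\mathbb P(\tau\le t,\ \delta=j\mid Y).$$
By weak compactness in $L^2$ and Mazur's lemma, suitable convex combinations converge almost surely at every rational time. Taking right limits gives adapted, increasing, right-continuous processes $A^j$. Put $A=\sum_jA^j\le1$.

Fatou's lemma bounds $\sum_kc_k\mathbb E_k\int_0^\infty(1-A_t)\,dt$ by the infimum. In particular, $A_\infty=1$. Also $\mathbb E_kA^j_\infty\le\alpha_{kj}$ for $j\ne k$. Use the independent randomization to draw $\tau$ from $dA$, and then $\delta$ with probabilities $(dA^j/dA)(\tau)$. This test is a minimizer.

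Every minimizer is nontrivial and $c$-optimal. A fair mixture of two minimizers is again a minimizer, so by Theorem 4.1 its stopping time is a function of $Y$ alone. The two stopping times therefore agree.

Finally, if $c$ and $c'$ give the same expected durations, then a minimizer for $c$ is also a minimizer for $c'$. Part (i) makes them proportional. ∎

## 7. Examples

### 7.1. Polyhedral tests

**Example 7.1.** The matrix SPRT [1, 16] accepts $j$ as soon as $\phi_j\ge A_{kj}\phi_k$ for all $k\ne j$, where $A_{kj}>1$. The test of [4] accepts $j$ as soon as its posterior probability, for some positive prior, reaches a level in $(1/2,1)$. Both are polyhedral, provided that the second does not stop at time zero. Theorem 4.3 applies for every such choice of thresholds.

*Proof of Theorem 4.3.* The vectors of expected durations of tests with no larger errors than $T$ form a convex set. Suppose that none of them is strictly smaller than that of $T$ in every coordinate. By separation, $T$ is $c$-optimal for some $c\in[0,\infty)^K\setminus\{0\}$.

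Take $\ell$ from Lemma 3.1. By (3.4), $D_j$ contains the support of $\Pi_\tau$ on $\{\delta=j\}$. That support includes an open piece of a facet of $P_j$ in the open simplex. The hyperplane of this facet misses $e_j$, because $P_j$ is a neighborhood of $e_j$. Since $e_j\in D_j$, the region $D_j$ has interior.

Proposition 5.2 now applies. The set $\Gamma$ is the support of $Y_\tau$, so it lies in $\bigcup_j\partial P_j$ and has a flat open piece. Thus (4.2) fails, and $\xi_m\cdot n\equiv0$ for some $m$.

It follows that $\Gamma$ is a union of lines parallel to $\xi_m$. Each line stays in one polytope, and along it the belief tends to $e_m$. Every $P_j$ then contains $e_m$, contrary to disjointness.

Hence some test has no larger errors and strictly smaller expected durations under all outcomes. With a small probability, replace it by a test of fixed duration whose errors are all strictly smaller than those of $T$. The mixture is the required $T'$. ∎

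### 7.2. Affinely dependent drifts

Assumption A cannot be dropped from Theorem 4.2.

**Example 7.2.** Take the scalar drifts $-3,-1,1,3$, and stop when $|Y|=b$. Declare the sign of $Y_\tau$, with magnitude $3$ if $\tau<b/2$ and magnitude $1$ otherwise. All errors tend to zero as $b\to\infty$.

A competitor with no larger errors $\alpha_{kj}$ has no larger probability of a wrong sign under any drift. Our sign test is an SPRT for the pair $\pm1$ and also for the pair $\pm3$. By the case $K=2$ of Theorem 4.1, it is fastest under all four drifts.

Theorem 4.4 says that this cannot happen when only total errors are constrained.

*Proof of Theorem 4.4.* Suppose that $T$ is such a test. Put $L_m(t,y)=\exp(\mu_m\cdot y-|\mu_m|^2t/2)$.

A long test of fixed duration satisfies the constraints strictly. So for each $k$ there are multipliers $\lambda^k_m\ge0$ such that $T$ minimizes
$$\mathbb E_k\tau+\sum_m\lambda^k_m\,\mathbb P_m(\delta\ne m).\tag{7.1}$$
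They are not all zero, since $T$ is nontrivial. The decision must maximize $\lambda^k_mL_m(\tau,Y_\tau)$ over $m$. As every decision occurs, all the multipliers are positive.

Let $V^k$ and $g^k$ be the value and terminal loss of (7.1), defined as in Section 3.3. They are continuous on $\mathcal S$. We need three facts.

(a) Almost surely $V^k(\Pi_\tau)=g^k(\Pi_\tau)$. Otherwise further observation would improve $T$.

(b) We have $V^k<g^k$ at interior beliefs where two decisions tie for best. Indeed, observing for a time $\varepsilon$ gains order $\sqrt\varepsilon$ and costs order $\varepsilon$. The strict inequality also holds on every open edge not incident to $e_k$. There observation is free, so $V^k=0$.

(c) For each $j$, the test has stopped by the time $\Pi$ enters a certain neighborhood $\mathcal U_j$ of $e_j$.

To prove (c), put $X=\sum_{m\ne j}\lambda^j_mL_m/L_j$ along the observed path. Under $\mathbb P_j$ this is a martingale with $d\langle X\rangle\le CX^2dt$. Since $\int_{0+}x^{-2}dx=\infty$, there is a convex $C^2$ function $h$ such that
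$$h=0\ \text{ on some }[0,\eta],\qquad h(x)\ge(x-\lambda^j_j)^+,\qquad Cx^2h''(x)\le1.$$
Let $\tau_0$ be the first time that $X\le\eta$. On $\{\tau>\tau_0\}$, replace $T$ by stopping at $\tau_0$ and deciding $j$. By a change of measure and Itô's formula, this changes (7.1), with $k=j$, by at most
$$\mathbb E_j\big[h(X_\tau)-(\tau-\tau_0);\ \tau>\tau_0\big]\le-\tfrac12\,\mathbb E_j(\tau-\tau_0)^+.$$
Optimality gives $\tau\le\tau_0$, which is (c).

Now let $\mu_j$ be a vertex of the convex hull of the drifts. Let $\mu_i$ be a nearest other drift, and take $k\notin\{i,j\}$. Consider
$$\Sigma=\Big\{(t,y):\lambda^k_jL_j(t,y)=\max_{m\ne j}\lambda^k_mL_m(t,y)\Big\}.$$
There is a vector $p$ with $(\mu_j-\mu_m)\cdot p>0$ for all $m\ne j$. Hence $\Sigma$ is a continuous graph in the direction $p$, over time and the remaining coordinates.

By (a) and (b), the test does not stop on $\Sigma$. It decides $j$ on one side of $\Sigma$ and makes the other decisions on the other side. With positive probability, therefore, $(t,Y_t)$ meets $\Sigma$ strictly before $\tau$.

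The midpoint $\zeta=(\mu_i+\mu_j)/2$ is strictly closer to $\mu_i$ and $\mu_j$ than to any other drift. Thus $L_m/L_j\to0$ along $y=t\zeta+O(1)$ for $m\ne i,j$. Choose $y_0$ so that $\lambda^k_iL_i=\lambda^k_jL_j$ on the line $y=t\zeta+y_0$. This line lies in $\Sigma$ for large $t$.

From any point of $\Sigma$, we can move forward in time within $\Sigma$ and reach this line at an arbitrarily late time $t_1$. Continue for one unit of time along
$$y=t\zeta+y_0+r(t-t_1)(\mu_j-\mu_i).$$
Fix $r$ large and let $t_1\to\infty$. The beliefs on this last piece converge uniformly to a compact segment of the open edge $(e_i,e_j)$, ending in the interior of $\mathcal U_j$.

By (b), for large $t_1$ the whole path lies in the open set $\{V^k<g^k\}$ and ends in the interior of $\mathcal U_j$. The support theorem and (a) show that, with positive probability, $\Pi$ enters $\mathcal U_j$ before $T$ stops. This contradicts (c). ∎

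## 8. Conclusion

For Brownian games with affinely independent drifts, the optimal calling rules are exactly the regular tests whose boundary solves (4.1). With two outcomes the equation imposes nothing, and one rule is optimal for all weightings. With three or more, it forces positive curvature and determines the weighting. The fastest way to call the game then depends on the outcome under which speed matters, and the standard polyhedral rules are dominated whatever that preference is.

The characterization is an equation for the boundary, not a closed formula. It concerns continuous observation and costs that are constant in operational time. We have not treated the time-dependent costs of [6], and we do not settle Novikov's conjecture in its original discrete-time setting. For dependent drifts, Theorem 4.4 and Example 7.2 show that the answer depends on how errors are constrained. A classification of all configurations like Example 7.2 remains open.

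## References

1. P. Armitage. Sequential analysis with more than two alternative hypotheses, and its relation to discriminant function analysis. *J. Roy. Statist. Soc. B* 12 (1950), 137–144.
2. K. J. Arrow, D. Blackwell and M. A. Girshick. Bayes and minimax solutions of sequential decision problems. *Econometrica* 17 (1949), 213–244.
3. J. Bartroff and A. G. Tartakovsky. Beyond boundaries: Gary Lorden's groundbreaking contributions to sequential analysis. arXiv:2403.18782.
4. C. W. Baum and V. V. Veeravalli. A sequential procedure for multihypothesis testing. *IEEE Trans. Inform. Theory* 40 (1994), 1994–2007.
5. L. A. Caffarelli. The regularity of free boundaries in higher dimensions. *Acta Math.* 139 (1977), 155–184.
6. S. Campbell and K. K. Engelund. When should one stop the most exciting game? Sequential inference for win-martingales. arXiv:2608.12291.
7. S. Dayanik, H. V. Poor and S. O. Sezer. Sequential multi-hypothesis testing for compound Poisson processes. *Stochastics* 80 (2008), 19–50.
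8. Y. Domar. On the existence of a largest subharmonic minorant of a given function. *Ark. Mat.* 3 (1957), 429–440.
9. A. Dvoretzky, J. Kiefer and J. Wolfowitz. Sequential decision problems for processes with continuous time parameter. Testing hypotheses. *Ann. Math. Statist.* 24 (1953), 254–264.
10. E. Ekström and Y. Wang. Multi-dimensional sequential testing and detection. arXiv:2009.02226.
11. P. A. Ernst, G. Peskir and Q. Zhou. Optimal real-time detection of a drifting Brownian coordinate. *Ann. Appl. Probab.* 30 (2020), 1032–1065.
12. A. Friedman and D. Phillips. The free boundary of a semilinear elliptic equation. *Trans. Amer. Math. Soc.* 282 (1984), 153–182.
13. D. Gilbarg and N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, 1983.
14. D. Kinderlehrer and L. Nirenberg. Regularity in free boundary problems. *Ann. Scuola Norm. Sup. Pisa* 4 (1977), 373–391.
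15. N. V. Krylov. *Controlled Diffusion Processes*. Springer, 1980.
16. G. Lorden. Nearly-optimal sequential tests for finitely many parameter values. *Ann. Statist.* 5 (1977), 1–21.
17. A. Novikov. Optimal sequential multiple hypothesis tests. *Kybernetika* 45 (2009), 309–330.
18. A. Novikov. A numerical approach to sequential multi-hypothesis testing for Bernoulli model. arXiv:2212.05151.
19. R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
20. M. Sobel and A. Wald. A sequential decision procedure for choosing one of three hypotheses concerning the unknown mean of a normal distribution. *Ann. Math. Statist.* 20 (1949), 502–522.
21. A. Wald and J. Wolfowitz. Optimum character of the sequential probability ratio test. *Ann. Math. Statist.* 19 (1948), 326–339.
22. M. V. Zhitlukhin and A. N. Shiryaev. A Bayesian sequential testing problem of three hypotheses for Brownian motion. *Statist. Risk Model.* 28 (2011), 227–249.
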